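# Segal's axioms for self-dual fields and abelian gauge theories in every dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct the self-dual 2k-form field in dimension 4k+2, for every even charge lattice, as a conformal field theory in Segal's sense. Each bordism gets a finite-dimensional space of conformal blocks, acting by trace class operators on representations of smooth Deligne cohomology groups. We prove a Verlinde formula and a sewing theorem, with no hypothesis on torsion. In particular we solve Gomi's problem on the finite-dimensionality of these spaces. The construction also gives Maxwell theory and compact p-form gauge theory in every dimension, and extends holomorphically to metrics that are complex in the interior.

## 1. Introduction

Positive energy representations of loop groups are the state spaces of conformal field theories: surfaces act on them by trace class operators, compatibly with sewing. Gomi [G1] constructed and classified analogous representations of the smooth Deligne cohomology group of a closed (4k+1)-manifold. They should be the state spaces of a conformal field theory in dimension 4k+2, the self-dual 2k-form. For k=1 this is the gauge field of the abelian six-dimensional (2,0) theory [W2]. This paper constructs that field theory.

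**Previous results.**

- Freed, Moore and Segal [FMS] built the Hilbert spaces of general abelian gauge fields, self-dual or not. They left the Euclidean field theory to future work.
- On closed manifolds, partition functions were described by theta functions [W1, HS, BM, Mo].
- Gomi [G2] defined conformal blocks for (4k+2)-manifolds with boundary and computed them for the round disc. He left open whether they are finite-dimensional in general.
- In dimension two, the lattice theories and their sewing are due to Segal [Se] and Posthuma [P].
- In higher dimensions, Segal-type functors are known for linear fields: the massive scalar [K] and the free fermion [LR]. Abelian Yang–Mills theory is treated in a different axiomatic framework in [DO].

To my knowledge, neither a general dimension formula nor a sewing theorem was known for the self-dual field above dimension two.

**New results.** Theorem A computes the dimension of the space of blocks on every manifold. Theorem B proves Segal's axioms. It also shows that the usual factorization rule fails in higher dimensions by an explicit torsion factor, and gives the corrected rule. Theorem C identifies our blocks with Gomi's.

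Two ideas are borrowed. We let amplitudes depend holomorphically on a background field, as Witten does on closed manifolds [W1]. We compute blocks as multiplicity spaces for a Heisenberg group, as Posthuma does for surfaces [P].

**Scope.** Boundaries have real product collars, except where stated. Odd lattices, which need additional tangential structure, are not treated. As in Segal's definition, the theories are projective. We construct the anomaly line, but do not identify it with a determinant line or trivialize it in the non-chiral cases.

## 2. Definitions and theorems

Fix $d\ge2$. Manifolds are compact and oriented. Put $e(s)=e^{2\pi is}$ and $\mathbb T=\mathbb R/\mathbb Z$.

### 2.1 Charges

Fix lattices $\Lambda_1,\dots,\Lambda_{d-1}$ and bilinear maps $b:\Lambda_p\times\Lambda_{d-p}\to\mathbb Z$ such that
$$\langle u,v\rangle=b(u,v)-(-1)^{p(d-p)}b(v,u)$$
is nondegenerate. Fix Euclidean metrics on the $\Lambda_p\otimes\mathbb R$ for which this pairing identifies $\Lambda_p\otimes\mathbb R$ isometrically with the dual of $\Lambda_{d-p}\otimes\mathbb R$.

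Let $\Lambda_p^*\supset\Lambda_p$ be the dual lattice of $\Lambda_{d-p}$, and put $D_p=\Lambda_p^*/\Lambda_p$. Call $\Lambda=\bigoplus\Lambda_p$ *unimodular* if all $D_p$ vanish.

**Example 1 (self-dual fields).** Take $d=4k+2$ and let $\Lambda=\Lambda_{2k+1}$ be any even lattice. Gomi's case is $\Lambda=\mathbb Z$, $b(u,v)=uv$.

**Example 2 (Maxwell fields).** Take generators $u\in\Lambda_p$ and $v\in\Lambda_{d-p}$, with $b(u,v)=1$ and all other values zero. This unimodular lattice describes the $U(1)$ gauge field with $p$-form field strength, in the form used in [FMS]. The metric encodes the coupling constants.

### 2.2 Differential characters

Write
$$\Omega^{[j]}(M)=\bigoplus_p\Omega^{p+j}(M)\otimes\Lambda_p,\qquad H^{[j]}(M;\Lambda)=\bigoplus_pH^{p+j}(M;\Lambda_p).$$
Let $A(M)=\bigoplus_p\hat H^p(M)\otimes\Lambda_p$, where $\hat H^p$ is smooth Deligne cohomology. Define $A^*(M)$ in the same way from $\Lambda^*$. We use the following standard facts ([CS], [G1, §2]).

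The curvature $f\mapsto F_f$ maps $A(M)$ onto the closed forms with periods in $\Lambda$. Its kernel is the flat group $\mathrm{Fl}(M)=H^{[-1]}(M;\Lambda\otimes\mathbb T)$. The class map $c:A(M)\to H^{[0]}(M;\Lambda)$ is onto, with kernel $\iota\Omega^{[-1]}(M)$, and $F_{\iota\alpha}=d\alpha$. Hence a character on a boundary extends if and only if its class does.

On a closed $(d-1)$-manifold $Y$, put
$$S_Y(a,a')=\int_Yb(a\cup a')\in\mathbb T,\qquad \omega_Y(a,a')=S_Y(a,a')-S_Y(a',a).$$
Then $S_Y(\iota\alpha,a)=\int_Yb(\alpha\wedge F_a)$. The pairing $\omega_Y=\int_Y\langle\,\cdot\cup\cdot\,\rangle$ is still defined when one argument lies in $A^*(Y)$. It induces the perfect Poincaré pairing between $\mathrm{Fl}(Y)$ and $H^{[0]}(Y;\Lambda^*)$.

On a $d$-manifold $W$ with boundary $Y$, put
$$\beta(x,y)=\int_Wb(x\wedge y),\qquad \omega(x,y)=\beta(x,y)-\beta(y,x)=\int_W\langle x\wedge y\rangle .$$
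Stokes' theorem gives
$$S_Y(f|_Y,f'|_Y)=\beta(F_f,F_{f'})\pmod{\mathbb Z}.\tag{1}$$
The same holds for $\omega_Y$ and $\omega$, also when $f\in A^*(W)$.

### 2.3 Hilbert spaces

We use the Stone–von Neumann–Mackey theorem [Mu, §1]. Suppose a locally compact abelian group has a central extension by $U(1)$ whose commutator identifies the group with its dual. Then there is a unique irreducible unitary representation in which $U(1)$ acts by scalar multiplication. All other such representations are multiples of it. It is induced from any one-dimensional such representation of a maximal isotropic subgroup.

A *Weyl system* over a symplectic space is a strongly continuous family of unitaries with $w(x)w(y)=e(\frac12\omega(x,y))w(x+y)$. Suppose $J$ is a complex structure for which $\omega(Jx,y)$ is an inner product. The *Fock representation* for $J$ is the irreducible Weyl system with a unit vector $\xi$ satisfying $(w(x)\xi,\xi)=e^{-\pi|x|^2/2}$.

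Give $Y$ a Riemannian metric. Then $A(Y)=\iota V^\infty\oplus A_h(Y)$, where $V^\infty\subset\Omega^{[-1]}(Y)$ consists of the coexact forms and $A_h(Y)$ of the characters with harmonic curvature. The summands are $S_Y$-orthogonal.

On $V^\infty$, regard $S_Y$ and $\omega_Y$ as real-valued integrals. Let $V$ be the completion for the norm $|v|^2=(v,\sqrt\Delta\,v)_{L^2}$. By Lemma 1 below, this norm comes from a complex structure $J_Y$. Let $\mathcal F_Y$ be the Fock representation, and put $\rho(\iota v)=e(-\frac12S_Y(v,v))w(v)$.

The radical of $\omega_Y$ is the finite group $C=\ker(A(Y)\to A^*(Y))\subset \mathrm{Fl}(Y)$. Its dual is
$$\operatorname{coker}\big(H^{[0]}(Y;\Lambda)\to H^{[0]}(Y;\Lambda^*)\big)=\bigoplus_pH^p(Y;\mathbb Z)\otimes D_p.$$
A *label* is a function $\lambda:C\to U(1)$ with $\lambda(z)\lambda(z')=e(S_Y(z,z'))\lambda(z+z')$.

By Poincaré duality, $A_h(Y)/C$ is self-dual. So each label determines one irreducible projective representation $h_\lambda$ of $A_h(Y)$. Put
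$$\mathcal H_\lambda=\mathcal F_Y\otimes h_\lambda,\qquad h=\bigoplus_\lambda h_\lambda,\qquad \mathcal H(Y)=\bigoplus_\lambda\mathcal H_\lambda .$$
The $\mathcal H_\lambda$ are inequivalent irreducible projective representations $\rho$ of $A(Y)$, with cocycle $e(S_Y)$. In Gomi's case they are his irreducible admissible representations.

An object of our bordism category is $Y$ together with a model of $\mathcal H(Y)$. We use tensor products for disjoint unions and the conjugate space for the opposite orientation.

### 2.4 Blocks

Let $\partial W=Y$, and let $X=X(W)$ be the $L^2$ completion of $\Omega^{[0]}(W)$. A *law* on $W$ is a continuous endomorphism $J$ of the underlying bundle such that $J^2=-1$ and $\langle Jx\wedge y\rangle$ is pointwise symmetric and positive definite. It makes $X$ a complex Hilbert space, with real inner product $(x,y)=\omega(Jx,y)$.

A Riemannian metric defines a law by requiring $(x,y)$ to be the $L^2$ product. This $J$ is the Hodge star tensored with constant isometries. In Example 1 it depends only on the conformal class, and for positive definite $\Lambda$ it is $-*$.

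Call $W$ *collared* if it has a given collar $(-\varepsilon,0]\times Y$ on which $J$ is the law of $dt^2+g_Y$.

For functions on $X$ and for $f\in A(W)$, define
$$(\mathsf L_y\Psi)(x)=e(\tfrac12\omega(x,y))\Psi(x-y),\qquad(\mathsf R_y\Psi)(x)=e(\tfrac12\omega(x,y))\Psi(x+y),$$
$$\sigma(f)=e(\tfrac12\beta(F_f,F_f))\,\rho(f|_Y).$$
The operators $\mathsf L$ and $\mathsf R$ commute, and have cocycles $e(-\omega/2)$ and $e(\omega/2)$. By (1), $\sigma$ has cocycle $e(\omega/2)$. So $f\mapsto\sigma(f)\mathsf L_{F_f}$ is a linear action of $A(W)$.

**Definition.** A *block* is a map $\Psi:X\to\mathcal H(Y)$ such that

- **(B1)** $e^{\pi|x|^2/2}\Psi(x)$ is holomorphic;
- **(B2)** $\sigma(f)\mathsf L_{F_f}\Psi=\Psi$ for all $f\in A(W)$. Equivalently, $\Psi(x+F_f)=e(\frac12\omega(x,F_f))\sigma(f)\Psi(x)$.

Blocks form a vector space $B(W)=\bigoplus_\lambda B(W,\lambda)$. The variable $x$ is the background field, and $\Psi(0)$ is the amplitude. Each $\mathsf L_y$ preserves (B1), because $(x,y)+i\omega(x,y)$ is complex linear in $x$.

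For smooth closed $x$, the number $(\Psi(x),\Psi'(x))$ depends only on the class of $x$ in the torus $H^{[0]}(W;\Lambda)\otimes\mathbb T$. Its Haar average defines the inner product on $B(W)$.

For a bordism $W:Y_0\to Y_1$, we regard $\mathcal H(\partial W)$ as the Hilbert–Schmidt operators $\mathcal H(Y_0)\to\mathcal H(Y_1)$. The boundary group acts by $O\mapsto\rho(a_1)O\rho(a_0)^{-1}$.

### 2.5 Results

Let $K=\mathrm{Fl}(W)|_Y$. Call $\lambda$ *allowed* if $\lambda=1$ on $C\cap K$. Let $g_p$ and $\ell_p$ be the ranks of the kernel and image of $H^p(W;\mathbb Z)\to H^p(Y;\mathbb Z)$. Put
$$m(W)=\prod_p|D_p|^{\,\ell_p+g_p/2}\;\big|\mathrm{Tors}\,H^p(Y;\mathbb Z)\otimes D_p\big|^{1/2},$$
$$n(W)=\prod_p\big|\operatorname{im}\big(H^p(W;\mathbb Z)\otimes D_p\to H^p(Y;\mathbb Z)\otimes D_p\big)\big|.$$

**Theorem A (Verlinde formula).** *There are $n(W)$ allowed labels. If $W$ is collared, then*
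$$\dim B(W,\lambda)=\begin{cases}m(W)/n(W)&\lambda\text{ allowed},\\0&\text{otherwise.}\end{cases}$$
*For an arbitrary law, either the same formula holds or $B(W)=0$.*

**Theorem B (Segal's axioms).** *For collared bordisms the following hold.*

1. *(Sewing.) Let $W$ be the composite of $W_1:Y_0\to Y$ and $W_2:Y\to Y_2$. Put $\mathfrak B=\bigoplus_\lambda B(W_2)_\lambda\otimes B(W_1)_\lambda$, where the subscript is the label on $Y$. Let $\delta:H^{[0]}(Y;\Lambda)\to H^{[1]}(W;\Lambda)$ be the Mayer–Vietoris map, and put*
$$\Theta=\ker\big(\operatorname{im}\delta\to H^{[1]}(W;\Lambda^*)\big).$$
*The formula*
$$\mathrm{sew}(\Psi_2\otimes\Psi_1)(x)=\Psi_2(x|_{W_2})\,\Psi_1(x|_{W_1})$$
*maps $\mathfrak B$ onto $B(W)$, and $\dim\mathfrak B=|\Theta|\dim B(W)$. The dual group of $\operatorname{im}\delta$ acts on $\mathfrak B$. On the invariants, $\mathrm{sew}$ is a positive multiple of a unitary isomorphism onto $B(W)$.*

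2. *(Traces.) Every $\Psi(x)$ is trace class. If $W^\sharp$ is obtained by gluing boundary parts $Y$ and $\bar Y$ of $W$, the partial trace maps the blocks with matching labels onto $B(W^\sharp)$.*

3. *(Products and reflection.) $B(W\sqcup W')=B(W)\otimes B(W')$, and $\Psi\mapsto\Psi^*$ is an antiunitary map $B(W)\to B(\bar W)$.*

4. *(Time evolution.) On $[0,s]\times Y$, the amplitudes $\Psi(0)$ are exactly the operators that act on each $\mathcal H_\lambda$ as a multiple of $e^{-s\mathsf H}$. Here $\mathsf H=d\Gamma(\sqrt\Delta)+\pi\|\mu\|_{L^2}^2$, where $d\Gamma$ is second quantization and $\mu$ is the harmonic flux defined in §4.*

5. *(Holomorphy.) The laws that are standard on a fixed collar form a complex Banach manifold. Over it, $B(W)$ is a holomorphic line bundle tensored with a fixed vector space. Evaluation and sewing are holomorphic. Complex metrics that are allowable in the sense of [KS], and standard on the collar, map holomorphically to this manifold.*

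**Corollary.** *If $\Lambda$ is unimodular, each $\mathcal H(Y)$ is irreducible, each $B(W)$ is a line, and sewing is an isomorphism. The pairs $(W,\Psi)$ with $\Psi\ne0$ form a central extension by $\mathbb C^\times$ of the collared bordism category. On it, $(W,\Psi)\mapsto\Psi(0)$ is a reflection-positive symmetric monoidal functor to Hilbert spaces and trace class operators. It is conformally invariant when $\Lambda=\Lambda_{d/2}$.*

This includes the chiral $E_8$ theory in dimensions $6,10,\dots$, and Maxwell theory in dimension four.

The group $\Theta$ can be nonzero. In Gomi's case, cut $S^1\times Y$ into two cylinders. Then $\dim\mathfrak B$ is his number $2^{b_{2k+1}(Y)}r$ of irreducible representations, where $r$ counts the classes in $H^{2k+1}(Y;\mathbb Z)$ killed by 2. But $\dim B(S^1\times Y)=2^{b_{2k+1}(Y)}$.

For the last theorem, let $A(W)_{\mathbb C}=A(W)+\iota(i\Omega^{[-1]}(W))$ be the group of complex characters. Let $\mathcal E\subset\mathcal H(Y)$ be spanned by the coherent states $w(v)\xi$ tensored with vectors of definite flux. As in [G1], $\sigma$ extends holomorphically to $A(W)_{\mathbb C}$ on $\mathcal E$. It then acts on the algebraic antidual $\mathcal E^\times\supset\mathcal H(Y)$ by $(\sigma(f)\psi,\eta)=(\psi,\sigma(-\bar f)\eta)$.

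**Theorem C (Ward identities).** *Let $W$ be Riemannian, not necessarily collared, with no closed component. Then $\Psi\mapsto\Psi(0)$ is an isomorphism from $B(W,\lambda)$ onto*
$$\{\psi\in\mathcal H_\lambda:\ \sigma(f)\psi=\psi\text{ for all }f\in A(W)_{\mathbb C}\text{ with }JF_f=-iF_f\}.$$

In Gomi's case $\sigma(f)=\rho(f|_Y)$, and his chiral group is the complex conjugate of the group in Theorem C. By the Riesz theorem, his space $\mathbb V(W,\lambda)$ of invariant continuous functionals is the conjugate of the space above. Closed components do not affect $\mathbb V(W,\lambda)$.

Hence **$\mathbb V(W,\lambda)$ is finite-dimensional for every Riemannian $W$**, which solves the problem of [G2]. The flat disc is conformally collared, and Theorem A recovers Gomi's computation for it.

## 3. Reduction to finite dimensions

**Lemma 1.** *The map $v\mapsto d(e^{t\sqrt\Delta}v)$ embeds $V$ isometrically and symplectically as a $J$-invariant space of $L^2$ forms on $(-\infty,0]\times Y$.*

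This defines $J_Y$, which commutes with $\Delta$.

*Proof.* For $\kappa>0$, the form $e^{\kappa t}(x_1+dt\wedge x_2)$ is closed and coclosed exactly when
$$\kappa x_1=dx_2,\qquad d^*x_1=\kappa x_2,\qquad d^*x_2=0.$$
These are the forms $d(e^{\kappa t}v)$ with $v$ coexact and $\Delta v=\kappa^2v$. The operator $J$ preserves this space. The squared norm of such a form is $\kappa\|v\|_{L^2}^2$, and the symplectic forms agree by Stokes' theorem. ∎

Let $Z\subset X$ be the closure of the smooth closed forms. Let $E$ be the closure of $\{d\alpha:\alpha|_Y=0\}$. The Hodge–Morrey theorem [Sc, §2.4] says that, for any metric, $X$ is the orthogonal sum of $E$, of its image under the Riemannian law, and of the closure of the smooth closed and coclosed forms. Smooth forms have smooth components and potentials.

It follows that $Z=E^\omega$, the symplectic complement of $E$. Put $P=Z/E$. For any law $J$ we have an orthogonal decomposition
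$$X=E\oplus JE\oplus(Z\cap JZ).$$
The identification $P\cong Z\cap JZ$ gives $P$ a complex structure $J_P$.

Map $V^\infty$ to $P$ by $v\mapsto[d\tilde v]$, where $\tilde v$ is any extension of $v$. This map is symplectic by Stokes' theorem, and bounded by the $H^{1/2}$ extension theorem. So it embeds $V$ as a closed symplectic subspace, and
$$P=V\oplus U,\qquad U=V^\omega.$$

**Lemma 2.** *The space $U$ consists of the classes of smooth closed forms with harmonic restriction to $Y$, and is finite-dimensional. It maps onto $H^{[0]}(W;\Lambda\otimes\mathbb R)$ with kernel $U_0=\{[d\alpha]:\alpha|_Y\text{ harmonic}\}$. The symplectic complement of $U_0$ in $U$ is $U_1=\{[x]:x|_Y=0\}$.*

*Proof.* Let $U'$ be the set of these classes. It lies in $U$ by Stokes' theorem. By Hodge theory on $Y$, every smooth closed form has its class in $V^\infty+U'$. So $U'$ maps onto the cohomology.

If $d\alpha|_Y$ is harmonic, it vanishes. Subtracting an exact form from $\alpha$ then makes $\alpha|_Y$ harmonic. So the kernel is $U_0$, and $U'$ is finite-dimensional. Thus $V\oplus U'$ is closed and dense, and $U'=U$. The last claim follows from $\omega(d\alpha,x)=\int_Y\langle\alpha\wedge x\rangle$. ∎

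Call a vector $\xi$ in a Weyl system over $P$ a *vacuum* if $y\mapsto e^{\pi|y|^2/2}w(y)\xi$ is $J_P$-holomorphic. For two vacua, $e^{\pi|y|^2/2}(w(y)\xi,\xi')$ is both holomorphic and antiholomorphic. Therefore
$$(w(y)\xi,\xi')=e^{-\pi|y|^2/2}(\xi,\xi').\tag{2}$$
So the vacuum space $\mathrm{Vac}_J$ of an irreducible system is a line if the system is the Fock representation for $J_P$, and is zero otherwise.

Let $A_h(W)=\{f:f|_Y\in A_h(Y)\}$. Its curvatures form a subgroup $\Gamma\subset U$, namely the preimage of the integral lattice in cohomology. Thus $U/\Gamma$ is the torus of §2.4.

Let $\mathrm{Ind}(h_\lambda)$ be the space of functions $U\to h_\lambda$ that satisfy (B2) for $f\in A_h(W)$ and are square integrable over $U/\Gamma$. Under $\mathsf R$ it is a Weyl system over $U$. Hence
$$\mathrm{Ind}(h_\lambda)=\mathcal S\otimes M(W,\lambda),$$
where $\mathcal S$ is the irreducible Weyl system over $U$. The multiplicity space $M(W,\lambda)$ does not depend on $J$.

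**Proposition 3.** *There is a unitary isomorphism $B(W,\lambda)\cong\mathrm{Vac}_J(\mathcal F_Y\otimes\mathcal S)\otimes M(W,\lambda)$.*

*Proof.* Apply (B2) to $\iota\alpha$ with $\alpha|_Y=0$. It shows that $\Psi|_Z$ descends to $P$. This restriction determines $\Psi$, because $Z+JZ=X$.

Conversely, let $\Psi$ satisfy (B1) and (B2) on $P$, and put $\Phi=e^{\pi|\cdot|^2/2}\Psi$. Let $q$ be the complex quadratic form on $E\oplus JE$ that equals $|\cdot|^2$ on $E$. Extend $\Phi$ by
$$\Phi(z+y)=e^{\pi q(z)/2}\Phi(y),\qquad z\in E\oplus JE,\quad y\in Z\cap JZ.$$
The extended $\Psi$ satisfies (B1), and it satisfies (B2) on $Z$. Both sides of (B2) satisfy (B1), so they agree on $X$. We may therefore work on $P$.

Since $A(W)$ is generated by $A_h(W)$ and the $\iota\tilde v$, condition (B2) amounts to two statements: $\Psi(v+u)=w(v)\Psi(u)$, and $\Psi|_U$ is $A_h(W)$-equivariant. So $\Psi$ is a continuous element of $\mathcal F_Y\otimes\mathrm{Ind}(h_\lambda)$. On this space $\mathsf R_{v+u}$ acts as $w(v)\otimes\mathsf R_u$.

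Now $(\mathsf R_y\Psi)(x)=(\mathsf L_{-x}\Psi)(y)$, and $\Psi$ is bounded. So (B1) implies that $\Psi$ is a vacuum. Conversely, a vacuum is a smooth vector for $U$, hence a smooth function on $U$ by Sobolev embedding. Averaging $(\mathsf R_y\Psi)(x)$ over $x\in U$ against an approximate identity then gives (B1). ∎

**Proposition 4.** *If $W$ is collared, $\mathrm{Vac}_J(\mathcal F_Y\otimes\mathcal S)$ is a line.*

*Proof.* Shale's theorem [Sh] says that two compatible complex structures have equivalent Fock representations if their difference is Hilbert–Schmidt. Since $U$ is finite-dimensional, it suffices to show that $J_P|_V-J_Y:V\to P$ is Hilbert–Schmidt.

Choose a cutoff $\chi(t)$ supported in the collar and equal to 1 near $t=0$. The class of $v$ is represented by $d\alpha_v$, where $\alpha_v=\chi e^{t\sqrt\Delta}v$. By Lemma 1,
$$J\,d\alpha_v-d\alpha_{J_Yv}=\chi'(t)\Big(J\big(dt\wedge e^{t\sqrt\Delta}v\big)-dt\wedge e^{t\sqrt\Delta}J_Yv\Big).\tag{3}$$
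If $\Delta v=\kappa^2v$, the right side has norm $O(e^{-\varepsilon'\kappa}|v|)$ for a fixed $\varepsilon'>0$. By Weyl's law it defines a Hilbert–Schmidt operator $V\to X$. The orthogonal projection to $Z\cap JZ$ commutes with $J$, and sends the left side to $J_Pv-J_Yv$. ∎

## 4. The total dimension

**Proposition 5.** $\sum_\lambda\dim M(W,\lambda)=m(W)$.

*Proof.* Let $I$ and $I^*$ be the images of restriction in $H^{[0]}(Y;\Lambda)$ and $H^{[0]}(Y;\Lambda^*)$. Let $\bar I\subset\bar I^*$ be their quotients by torsion. Lefschetz duality and the sequence of the pair show that
$$I^*\text{ is the annihilator of }K.\tag{4}$$
Let $\tau$ and $\tau^*$ be the torsion subgroups of $H^{[0]}(Y;\Lambda)$ and $H^{[0]}(Y;\Lambda^*)$. They have the same order. So $\tau_0=\ker(\tau\to\tau^*)$ has the order of the cokernel, which is $\prod_p|\mathrm{Tors}\,H^p(Y;\mathbb Z)\otimes D_p|$.

*Step 1: flux spaces.* Decompose $h$ under the identity component $\mathrm{Fl}_0$ of $\mathrm{Fl}(Y)$. The weights, or *fluxes*, are harmonic forms $\mu$ with periods in $\Lambda^*$. On the flux space $h_\mu$, the element $\iota\theta$ acts by $e(\int_Y\langle\theta\wedge\mu\rangle)$.

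An element $a\in A_h(Y)$ shifts $\mu$ by $F_a$, so the stabilizer of $\mu$ is $\mathrm{Fl}(Y)$. Induction therefore matches the irreducible representations of $\mathrm{Fl}(Y)$ of flux $\mu$ with those of $A_h(Y)$ in which $\mu$ occurs. Hence $h$ contains each irreducible $e(S_Y)$-representation of $\mathrm{Fl}(Y)$ exactly once.

The commutator on $\mathrm{Fl}(Y)$ has a radical of index $|\tau|/|\tau_0|$. So these irreducibles all have dimension $k_0=(|\tau|/|\tau_0|)^{1/2}$. By the Peter–Weyl theorem, $k_0$ copies of $h$ form the twisted regular representation of $\mathrm{Fl}(Y)$.

The cocycle vanishes on the finite-index subgroup $\mathrm{Fl}_0+K$. On that subgroup, the twisted and untwisted regular representations agree. By (4), the $K$-invariants satisfy
$$\dim h_\mu^K=|\mathrm{Tors}\,I^*|/k_0\quad\text{for }\mu\in\bar I^*,$$
and vanish for other $\mu$.

*Step 2: induction in stages.* If $f\in A_h(W)$ maps to $0\in U$, then $f$ is a flat character plus $\iota\alpha$ with $\alpha|_Y=0$. Thus $\mathrm{Ind}(h)=\mathrm{Ind}_\Gamma^Uh^K$.

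Put $\Gamma_1=\Gamma\cap U_1$. The group $\Gamma/\Gamma_1=\bar I$ permutes the fluxes freely. Let $h'$ be the sum of the $h_\mu^K$ over representatives of $\bar I^*/\bar I$. Then
$$\mathrm{Ind}(h)=\mathrm{Ind}_{\Gamma_1}^Uh',\qquad\dim h'=[\bar I^*:\bar I]\,|\mathrm{Tors}\,I^*|/k_0.\tag{5}$$

*Step 3: counting theta functions.* The lattice $Q=\Gamma_1/U_0$ in the symplectic space $U_1/U_0$ is
$$Q=\{x\in H^{[0]}(W;\Lambda):x|_Y\text{ is torsion}\}/\text{torsion}.$$
Define $Q^*$ likewise from $\Lambda^*$. By Lefschetz duality, the $\omega$-dual lattice $Q^\vee$ of $Q$ is the image of $H^{[0]}(W,Y;\Lambda^*)$ in $Q^*$.

We claim that the multiplicity of $\mathcal S$ in (5) is $\dim h'\cdot\mathrm{covol}(Q)$, with covolume measured by the symplectic volume form.

Let $\Gamma_2\subset\Gamma_1$ be the preimage of $Q\cap Q^\vee$. The form $\omega$ is integral on $\Gamma_2$, so $h'$ splits into lines there. Enlarge $\Gamma_2$ to $\Gamma_3\subset U_1$ with $\Gamma_3/U_0$ self-dual. Inducing a line from $\Gamma_3$ gives $\mathcal S$. So $\mathrm{Ind}_{\Gamma_2}^Uh'$ has multiplicity
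$$\dim h'\cdot[\Gamma_3:\Gamma_2]=\dim h'\cdot\mathrm{covol}(Q)\,[\Gamma_1:\Gamma_2].$$
This representation is also the sum of the $\mathrm{Ind}_{\Gamma_1}^U(h'\otimes\chi)$ over the characters $\chi$ of $\Gamma_1/\Gamma_2$. Each $\chi$ extends to $U$, so the summands have equal multiplicity. The claim follows.

*Step 4: the covolume.* Let $\tau_W\subset\tau$ and $\tau_W^*\subset\tau^*$ be the restrictions of the torsion classes on $W$. They have the same order, since $\Lambda_p\cong\Lambda_p^*$ as groups.

Restriction gives $Q^*/Q^\vee\cong\mathrm{Tors}\,I^*/\tau_W^*$. Since $c(K)=\tau_W$, statement (4) shows that $\mathrm{Tors}\,I^*$ is the annihilator of $\tau_W$ under the perfect linking pairing $\tau\times\tau^*\to\mathbb T$. Hence $[Q^*:Q^\vee]=|\mathrm{Tors}\,I^*|^2/|\tau|$. Dual lattices have reciprocal covolumes, so
$$\mathrm{covol}(Q)^2=\frac{[Q^*:Q]}{[Q^*:Q^\vee]}=\frac{[Q^*:Q]\,|\tau|}{|\mathrm{Tors}\,I^*|^2}.$$
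Combining this with (5), the multiplicity is $[\bar I^*:\bar I]\,[Q^*:Q]^{1/2}|\tau_0|^{1/2}$. The two indices are $\prod|D_p|^{\ell_p}$ and $\prod|D_p|^{g_p}$, so the multiplicity is $m(W)$. ∎

## 5. Symmetries, and the proof of Theorem A

Say that a unitary $u$ on $\mathcal H(Y)$ *implements* $a^*\in A^*(Y)$ if
$$u\rho(a)u^{-1}=e(\omega_Y(a^*,a))\rho(a)\qquad\text{for all }a\in A(Y).$$
Such a $u$ exists. On $\mathcal F_Y$ use a Weyl operator. On $h$, twisting by a character only permutes the summands $h_\lambda$. By Schur's lemma, $u$ is unique up to a phase on each $\mathcal H_\lambda$. The operator $\rho(a)$ implements the image of $a$.

For $f\in A^*(W)$ and $u$ implementing $f|_Y$, put $T_{f,u}=u\mathsf L_{F_f}$. By Stokes' theorem it commutes with each $\sigma(f')\mathsf L_{F_{f'}}$ for $f'\in A(W)$. So the $T_{f,u}$ form a group of unitary operators on $B(W)$.

*Proof of Theorem A.* Blocks take $K$-invariant values, so only allowed labels occur. The allowed labels form a torsor under the annihilator of $C\cap K$ in the dual of $C$. By (4), this annihilator is the image of $I^*$, which has order $n(W)$.

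The operators $T_{f,u}$ therefore permute the allowed labels transitively, and the corresponding spaces $B(W,\lambda)$ have equal dimension. Propositions 3–5 give the formula for collared $W$.

Every $W$ admits a collared law with the given boundary metric. So the same formula gives $\dim M(W,\lambda)$. For an arbitrary law, apply Proposition 3 and $\dim\mathrm{Vac}_J\le1$. ∎

**Proposition 6.** *If $B(W)\ne0$, the operators $T_{f,u}$ act irreducibly on it.*

*Proof.* These operators include independent phases on the summands $B(W,\lambda)$, and they permute the nonzero summands transitively. So it suffices to take nonzero $\Psi,\Psi'\in B(W,\lambda)$ and find $T$ with $(T\Psi,\Psi')\ne0$.

By holomorphy, $\Psi$ and $\Psi'$ are both nonzero at some point of $P$. Since $\mathcal H_\lambda$ is irreducible, there is $a\in A(Y)$ for which
$$\phi(x)=(\rho(a)\Psi(x),\Psi'(x))$$
is not identically zero on $P$. By (B2),
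$$\phi(x+F_{f'})=e(\omega_Y(a,f'|_Y))\,\phi(x)\qquad(f'\in A(W)).$$
Taking $f'$ flat shows that $a$ annihilates $K$. By (4), the image of $a$ in $A^*(Y)$ extends to some $f\in A^*(W)$. Then $e(\omega(x,F_f))\phi(x)$ descends to a nonzero function on the torus $U/\Gamma$.

By Lefschetz duality, every character of this torus has the form $e(\omega(x,F_{f''}))$ with $f''\in A^*(W)$ and $f''|_Y=0$. Some Fourier coefficient is nonzero. So after changing $f$, we may assume that the function has nonzero average.

Multiplication by $e(\omega(x,F_f))$ is the operator $\mathsf R_{F_f}\mathsf L_{F_f}$. The average is therefore $(\mathsf R_{F_f}T_{f,\rho(a)}\Psi,\Psi')$. By (2), this is a positive multiple of $(T_{f,\rho(a)}\Psi,\Psi')$. ∎

## 6. Sewing

*Proof of Theorem B(1).* We have $X(W)=X(W_1)\oplus X(W_2)$, compatibly with $J$, $\beta$ and $\omega$. So a sewn block satisfies (B1). It satisfies (B2) because the factors $\rho(f|_Y)^{-1}$ and $\rho(f|_Y)$ cancel.

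For $a\in A(Y)$, define a linear map from $\mathfrak B$ to operator-valued functions by
$$\mathrm{sew}_a(\Psi_2\otimes\Psi_1)=\Psi_2\,\rho(a)\,\Psi_1.$$
Let $G=A(W_1)|_Y+A(W_2)|_Y$. Let $G^*\subset A(Y)$ be the preimage of $A^*(W_1)|_Y+A^*(W_2)|_Y$. By Mayer–Vietoris,
$$A(Y)/G\cong\operatorname{im}\delta,\qquad G^*/G\cong\Theta.$$
By (B2), the kernel of $\mathrm{sew}_a$ depends only on $a$ modulo $G$.

*Step 1: the maps $\mathrm{sew}_a$ are jointly injective.* Suppose they all kill $\Psi\in\mathfrak B$. Evaluate $\Psi$ at a point $x$, and contract it with vectors at $Y_0$ and $Y_2$. The result is a finite rank operator $O\in\bigoplus_\lambda\mathrm{End}\,\mathcal H_\lambda$ with $\mathrm{tr}(\rho(a)O)=0$ for all $a$.

The $\mathcal H_\lambda$ are irreducible and inequivalent. So the $\rho(a)$ span a weakly dense subalgebra of $\bigoplus_\lambda\mathrm{End}\,\mathcal H_\lambda$. Hence $O=0$, and $\Psi=0$.

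*Step 2: $\mathrm{sew}_a=0$ for $a\notin G^*$.* With coefficients $\Lambda^*$, the map $\delta$ is, up to signs, Pontryagin dual to the restriction
$$H^{[-1]}(W,\partial W;\Lambda\otimes\mathbb T)\to\mathrm{Fl}(Y).$$
So there is a flat $f\in A(W)$, trivial on $\partial W$, such that $z=f|_Y$ has $\omega_Y(a,z)\ne0$. By (B2), $\rho(z)\Psi_1=\Psi_1$ and $\Psi_2\rho(z)^{-1}=\Psi_2$. Therefore
$$\Psi_2\rho(a)\Psi_1=\Psi_2\rho(z)^{-1}\rho(a)\rho(z)\Psi_1=e(\omega_Y(a,z))\,\Psi_2\rho(a)\Psi_1,$$
and this must vanish.

*Step 3: for $a\in G^*$, the maps $\mathrm{sew}_a$ and $\mathrm{sew}$ have equal rank.* Write the image of $a$ as $f_1|_Y-f_2|_Y$ with $f_i\in A^*(W_i)$. Choose $u_0,u,u_2$ implementing $f_1|_{Y_0}$, $f_2|_Y$ and $f_2|_{Y_2}$ respectively. Then $u\rho(a)$ implements $f_1|_Y$. So
$$T(\Psi_2\otimes\Psi_1)=\big(u_2(\mathsf L_{F_{f_2}}\Psi_2)u^{-1}\big)\otimes\big(u\rho(a)(\mathsf L_{F_{f_1}}\Psi_1)u_0^{-1}\big)$$
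defines a unitary operator on $\mathfrak B$. It satisfies
$$\mathrm{sew}(T\Psi)=u_2\big(\mathsf L_{(F_{f_1},F_{f_2})}\,\mathrm{sew}_a\Psi\big)u_0^{-1},\tag{6}$$
which proves the claim.

*Step 4: $\mathfrak B\ne0$.* Let $C_i$ consist of the elements of $C\subset A(Y)$ that extend to flat characters on $W_i$, trivial on the rest of $\partial W_i$. By (1), $S_Y$ vanishes on each $C_i$.

Characters of two subgroups of an abelian group have a common extension if they agree on the intersection. Apply this in the central extension of the radical of $A(\partial W_i)$, which is abelian. It shows that any label on $Y$ trivial on $C_i$ extends to an allowed label for $W_i$. Apply it again in the central extension of $C$. It gives a label trivial on both $C_1$ and $C_2$. By Theorem A, the corresponding summand of $\mathfrak B$ is nonzero.

*Step 5: surjectivity.* Steps 1–4 show that $\mathrm{sew}\ne0$. Take $a=0$ and $f_i=f|_{W_i}$ in (6), with $f\in A^*(W)$, and also use the phases on the outer labels. This shows that every operator of Proposition 6 is intertwined by $\mathrm{sew}$ with a unitary on $\mathfrak B$.

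By Schur's lemma, $\mathrm{sew}\circ\mathrm{sew}^*$ is a positive scalar. In particular $\mathrm{sew}$ is onto.

*Step 6: the kernel.* Let $\chi$ be a character of $A(Y)/G$. Choose a unitary $u$ with $u^{-1}\rho(a)u=\chi(a)\rho(a)$, and let $\chi$ act by
$$\Psi_2\otimes\Psi_1\mapsto\Psi_2u^{-1}\otimes u\Psi_1.$$
This preserves $\mathfrak B$ because $\chi$ is trivial on $G$. The phases in $u$ cancel, so it is a well-defined unitary action. It satisfies $\mathrm{sew}_a\circ\chi=\chi(a)\,\mathrm{sew}_a$.

By Step 1, $\mathfrak B$ is thus the orthogonal sum of eigenspaces indexed by $[a]\in A(Y)/G$. The map $\mathrm{sew}_a$ is injective on the $[a]$-eigenspace and vanishes on the others. By Steps 2, 3 and 5, that eigenspace has dimension $\dim B(W)$ if $[a]\in\Theta$, and is zero otherwise. This proves the remaining assertions. ∎

*Proof of B(2).* Cut a cylinder off the incoming collar. Since sewing is onto, $\Psi(x)$ is a finite sum of products of two Hilbert–Schmidt operators. So it is trace class.

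For self-gluing, cut $W$ along a parallel copy $Y'$ of $Y$, obtaining a cylinder and a remainder. For this cut $\delta=0$, so sewing is bijective. It identifies the blocks of $W$ having matching labels with the space $\mathfrak B$ for the decomposition of $W^\sharp$ along $Y\sqcup Y'$. Under this identification the partial trace, taken after contracting the other factors with a vector, is $\mathrm{sew}$. Now apply B(1). ∎

*Proof of B(3).* The product map is isometric, and $m(W\sqcup W')=m(W)m(W')$. Reversing the orientation changes the signs of $J$, $\beta$, $\omega$ and $S_Y$, which conjugates (B1) and (B2). ∎

The Corollary follows, since $m(W)=1$ and $\Theta=0$ for unimodular $\Lambda$. Sewing is associative because it is composition of operators.

## 7. Ward identities and time evolution

Let $N_J=\ker(J+i)\subset X_{\mathbb C}$, and extend $\omega$ and $(\cdot,\cdot)$ complex bilinearly. The space $N_J$ is Lagrangian. It is the kernel of the map $X_{\mathbb C}\to(X,J)$ sending $x+iy$ to $x+Jy$.

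For $\nu\in N_J$ we have $(x,\nu)=i\omega(x,\nu)$. So (B1) says exactly that $\Psi$ extends to an entire function on $X_{\mathbb C}$ satisfying
$$\mathsf R_\nu\Psi=\Psi\qquad(\nu\in N_J).\tag{7}$$

*Proof of Theorem C.* By analytic continuation, (B2) holds in $\mathcal E^\times$ for complex $x$ and $f$. Together with (7), this gives
$$\Psi(F_f+\nu)=e(\tfrac12\omega(\nu,F_f))\,\sigma(f)\psi,\qquad\psi=\Psi(0).\tag{8}$$
If $F_f\in N_J$, take $\nu=-F_f$ to get $\sigma(f)\psi=\psi$.

*Injectivity.* Let $\mathcal N$ be the space of smooth closed forms in $N_J$. We claim that $\mathcal N$ maps onto $H^{[0]}(W;\Lambda\otimes\mathbb C)$.

If not, Lefschetz duality gives a smooth closed $y$ with $y|_Y=0$, with nonzero relative class, and with $\omega(y,\mathcal N)=0$. By the Hodge–Morrey theorem we may take $y$ coclosed. Then $y=\nu+\bar\nu'$ with $\nu,\nu'\in\mathcal N$, and $\omega(y,\nu')=0$ forces $\nu'=0$.

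So $Jy=-iy$, and both the tangential and normal parts of $y$ vanish on $Y$. By unique continuation [Sc, Theorem 3.4.4], a closed and coclosed form vanishing on the boundary is zero when $W$ has no closed component. This contradiction proves the claim.

Thus every smooth closed complex form is $d\alpha+\nu$ with $\nu\in\mathcal N$. By (8), $\psi$ determines $\Psi$ on $Z$, hence everywhere.

*Surjectivity.* Let $\psi$ satisfy the Ward identities. Use (8), with $\nu\in\mathcal N$, to define an $\mathcal E^\times$-valued function $\Psi$ on smooth closed complex forms.

Two decompositions of a form differ by some $f'$ with $F_{f'}\in\mathcal N$. They give the same value, because
$$\sigma(f+f')\psi=e(-\tfrac12\omega(F_f,F_{f'}))\,\sigma(f)\psi.$$
By construction $\Psi$ satisfies (B2), and (7) for $\nu\in\mathcal N$. It is weakly entire on finite-dimensional subspaces. We must show that its values at real forms lie in $\mathcal H_\lambda$ and vary continuously.

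Lift $U$ to a finite-dimensional space $\tilde U$ of smooth closed forms. Choose $\alpha_x$, linear in $x\in\tilde U$, with $x-d\alpha_x\in\mathcal N$. Modulo exact forms, write
$$\alpha_x|_Y=v_x+v_x^++\theta_x,$$
where $v_x\in V$ is real, $J_Yv_x^+=iv_x^+$, and $\theta_x$ is complex harmonic. Up to a continuous nonzero scalar and the unitary $w(v_x)$, the value $\Psi(x)$ is $w(v_x^+)\rho(\iota\theta_x)\psi$.

Use the Bargmann model for the finitely many modes spanned by the $v_x^+$, and the flux decomposition of $h_\lambda$. Then $\psi$ becomes a vector-valued $L^2$ function on $\mathbb C^j\times\{\text{fluxes}\}$. The operator $w(v_x^+)$ is the exponential of a creation operator. So $w(v_x^+)\rho(\iota\theta_x)$ is multiplication by $e^{l_x}$, where the function $l_x$ depends linearly on $x$. Hence
$$\Psi(x)\in\mathcal H_\lambda\iff\int|e^{l_x}\psi|^2<\infty.$$

By Hölder's inequality, this condition defines a convex set of $x$. By (B2), it holds whenever $x$ has periods in $\Lambda$. Such $x$ form a cocompact subgroup of $\tilde U$, whose convex hull is $\tilde U$. So the condition holds everywhere, and dominated convergence gives continuity.

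The formula $\Psi(v+u)=w(v)\Psi(u)$ now extends $\Psi$ to a bounded continuous function on $P$. By (7), it satisfies (B1) on finite-dimensional complex subspaces of smooth closed and coclosed forms. These forms are dense in $P$, so (B1) holds on $P$. The proof of Proposition 3 extends $\Psi$ to a block. ∎

*Proof of Theorem B(4).* By Theorem A, the cylinder has one line of blocks for each pair of equal labels, and no others. By Theorem C, a nonzero block has a nonzero amplitude $O\in\mathrm{End}\,\mathcal H_\lambda$. We read the Ward identities as identities of forms on $\mathcal E$.

Let $\Delta v=\kappa^2v$ and $J_Yv=\mp iv$. Taking $f=\iota(e^{\pm\kappa t}v)$ gives
$$w(e^{\pm\kappa s}v)\,O=O\,w(v).$$
These relations determine all coherent state matrix elements of $O$ from those on $\xi\otimes h_\lambda$. They are satisfied by $e^{-s\,d\Gamma(\sqrt\Delta)}$. Hence $O=e^{-s\,d\Gamma(\sqrt\Delta)}\otimes O_h$.

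For $a\in A_h(Y)$, define a complex harmonic form $\theta$ by $dt\wedge\theta=iJF_a$, and take $f=a+\iota(t\theta)$. Its curvature $F_a+iJF_a$ lies in $N_J$. We have
$$\tfrac12\beta(F_f,F_f)-S_Y(\iota s\theta,a)=-\tfrac12 is\|F_a\|^2,$$
and $\rho(\iota s\theta)=e^{-2\pi s(F_a,\mu)}$. So the Ward identity is
$$O_h\,\rho(a)=e^{\pi s\|F_a\|^2-2\pi s(F_a,\mu)}\rho(a)\,O_h.$$
Taking $a\in\mathrm{Fl}_0$ shows that $O_h$ preserves the finite-dimensional flux spaces. The identity then says that $e^{\pi s\|\mu\|^2}O_h$ commutes with every $\rho(a)$. By Schur's lemma it is a scalar. ∎

## 8. Complex metrics

*Proof of Theorem B(5).* The map $J\mapsto N_J$ identifies laws with continuous sections of a bundle of Siegel domains. This gives the complex manifold structure. Work near a fixed law $J_0$.

Since $Z+JZ=X$, the maps $N_J\to X_{\mathbb C}/Z_{\mathbb C}$ form a holomorphic family of surjections. So their kernels vary holomorphically. Also, any fixed $x$ can locally be written as $y_J+\nu_J$, with $y_J\in Z_{\mathbb C}$ and $\nu_J\in N_J$ holomorphic in $J$.

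The kernel $N_J\cap Z_{\mathbb C}$ is the $(-i)$-eigenspace of $J_P$. Relative to the splitting of $P_{\mathbb C}$ at $J_0$, it is the graph of a symmetric strict contraction $\Xi_J$, holomorphic in $J$. The right side of (3) does not depend on $J$. So $\Xi_J$ is locally bounded in Hilbert–Schmidt norm.

In the Fock model for $J_0$, the $J$-vacuum is the Gaussian vector $\xi_J$ determined by $\Xi_J$. The map $(J,y)\mapsto w(y)\xi_J$, for $y\in P_{\mathbb C}$, is locally bounded and has holomorphic coherent state matrix elements. So it is holomorphic, and so are its $y$-derivatives.

For $\eta\in M(W,\lambda)$, let $\Psi_J$ be the block corresponding to $\xi_J\otimes\eta$. By (7),
$$\Psi_J(x)=e(-\tfrac12\omega(y_J,\nu_J))\,\big(w(y_J)\xi_J\otimes\eta\big)(0).$$
By Sobolev embedding, evaluation at $0$ is controlled by finitely many $U$-derivatives. Thus $\Psi_J(x)$ is holomorphic in $J$, and the $\Psi_J$ give the required local frames. Locally, finitely many evaluations separate blocks. So the transition maps and the sewing maps are holomorphic.

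Finally, a complex metric $g$ is allowable when $\alpha\wedge*_g\alpha$ has positive real part for all nonzero real $p$-covectors $\alpha$ and all $p$ [KS]. Substitute $*_g$ in the formula for a Riemannian law. The result is a complex operator $J_g$ with $J_g^2=-1$, such that $\langle J_gx\wedge y\rangle$ is symmetric with positive definite real part on real forms.

Its $(-i)$-eigenbundle is therefore Lagrangian and satisfies $-i\langle\nu\wedge\bar\nu\rangle>0$ for $\nu\neq0$. So this eigenbundle is $N_J$ for a unique law $J$, and it depends holomorphically on $g$. ∎
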